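\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\oNN}{\overline{\mathbb N}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Short proofs for HLS groupoids]{Short proofs on a-T-menability and metric amenability of HLS groupoids}
\author{Claude}
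\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiao, Song, Wang and Zhang proved that an HLS groupoid is a-T-menable exactly when its box space embeds coarsely into Hilbert space, and that over the free group of rank two, a-T-menability and metric amenability occur in all four combinations. We give simpler proofs of both theorems. For the first, the required function of negative type is a single explicit series. For the second, one recursive construction and its homology covers provide all four examples. A comparison of two traces replaces property~(T) and the operator inequalities of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

A chain $\cN=\{N_n\}$ of finite-index normal subgroups of a countable group $\Gamma$, with trivial intersection, gives two ways of assembling the quotients $\Gamma/N_n$. Placing them far apart gives a metric space, the box space $\square_\cN(\Gamma)$. Letting them converge to $\Gamma$ gives a bundle of groups $G_\cN(\Gamma)$, the HLS groupoid of Higson, Lafforgue and Skandalis \cite{HLS02}.

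Roe showed that $\Gamma$ is a-T-menable if the box space embeds coarsely into Hilbert space \cite[Proposition~11.26]{Roe03}. Embeddability is sensitive to the chain: box spaces of a free group can be expanders \cite{Lub94}, and they can be embeddable \cite{AGS12}. Qiao, Song, Wang and Zhang \cite{QSWZ26} recently showed that it is detected by a-T-menability of the groupoid, in the sense of Tu \cite{Tu99}. We reprove their result in its full form (Theorem~\ref{thm:full}), of which the following is the main part.

\begin{introthm}[\cite{QSWZ26}]\label{thm:A}
For every countable group $\Gamma$ and every approximating sequence $\cN$, a-T-menability of $G_\cN(\Gamma)$ is equivalent to coarse embeddability of $\square_\cN(\Gamma)$ into Hilbert space.
\end{introthm}

Roe's averaging turns an embedding into functions $\varphi_n$ of negative type on the finite quotients, but these need not converge as $n\to\infty$. In \cite[Lemma~3.8]{QSWZ26} a convergent subsequence is extracted, and each remaining fibre receives the pull-back of an earlier function plus a small multiple of its own. Properness is then checked through a length function on the groupoid and new control functions. We keep the idea of pulling back from earlier fibres, but define the function on all fibres at once, the infinite one included, by
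\[
\psi_n=\sum_{k\ge1}2^{-k}\varphi_{\min(n,m_k)}\qquad(1\le n\le\infty),
\]
where $m_k$ grows quickly. Each term is eventually constant in $n$, so continuity is automatic, and properness is a short argument about cosets. No diagonal argument is needed, and no length function on the groupoid. Building proper functions of negative type as series is a familiar device for groups \cite{AW81}.

An \'etale groupoid is metrically amenable if its maximal and reduced $C^*$-algebras agree. Willett \cite{Wil15} found a non-amenable HLS groupoid with this property. The second theorem of \cite{QSWZ26} says that it is unrelated to a-T-menability.

\begin{introthm}[\cite{QSWZ26}]\label{thm:B}
Among the HLS groupoids of the free group of rank two, a-T-menability and metric amenability hold or fail in each of the four possible ways.
\end{introthm}

To destroy a-T-menability, we follow \cite{QSWZ26} in intersecting a given subgroup with a congruence kernel of large prime level, which produces relative expansion in the sense of \cite{AT15}. There the spectral gap comes from property~(T) of $\SL_3(\ZZ)$, a decomposition of representations into tensor products, and the Araki--Yamagami inequality. Here it comes from the observation that passing to a finite cover cannot increase the return probability of a random walk (Lemma~\ref{lem:gap}). Playing a trace bound against eigenvalue multiplicities is the method of Sarnak and Xue \cite{SX91}. The closest earlier use of it is by Delabie and Khukhro \cite{DK18}, who obtain relative expansion by counting loops in a particular family built from Ramanujan graphs and their homology covers. Our lemma applies to every finite-index normal subgroup and needs no counting.

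To destroy metric amenability, we use the map $w\mapsto w^2/|w|$ from \cite[Lemma~4.13]{QSWZ26}. That paper applies it to a specially constructed character of order three, and needs an arithmetic analysis at level $3\cdot2^n$. We apply it to a character whose square falls inside the spectral gap. This removes the arithmetic and works for every sequence with property~$(\tau)$ (Theorem~\ref{thm:tau}).

Apart from textbook facts, the proof of Theorem~\ref{thm:A} quotes nothing. That of Theorem~\ref{thm:B} quotes Willett's criterion, a theorem of Lubotzky and Shalom, and Selberg's theorem at prime levels. All three are stated below, and all three are also used in \cite{QSWZ26}. No result of \cite{QSWZ26} is assumed.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:A} contains the proof of Theorem~\ref{thm:A} and its application to homology covers. The two obstructions are proved in Section~\ref{sec:B}, and Section~\ref{sec:end} combines them into Theorem~\ref{thm:B}.

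\section{Preliminaries}\label{sec:pre}

Write $\NN=\{1,2,\dots\}$ and $\oNN=\NN\cup\{\infty\}$. An \emph{approximating sequence} of a countable group $\Gamma$ is a chain $\cN=\{N_n\}_{n\in\NN}$, $N_1\supseteq N_2\supseteq\cdots$, of finite-index normal subgroups whose intersection is $N_\infty:=\{1\}$. Put $\Gamma_n=\Gamma/N_n$ for $n\in\oNN$. Functions on $\Gamma_n$ are identified with functions on $\Gamma$ that are constant on cosets of $N_n$.

\begin{defn}
The \emph{HLS groupoid} $G_\cN(\Gamma)$ is the bundle of groups $\bigsqcup_{n\in\oNN}\{n\}\times\Gamma_n$. Its points over $\NN$ are isolated, and the sets $\{(n,gN_n):m\le n\le\infty\}$, $m\in\NN$, form a neighbourhood base at $(\infty,g)$.
\end{defn}

\begin{defn}
Fix a proper length function $\ell$ on $\Gamma$, and let $\ell_n(g)$ be the minimum of $\ell$ on $gN_n$. The \emph{box space} $\square_\cN(\Gamma)$ is $\bigsqcup_{n\in\NN}\Gamma_n$ with a metric $d$ such that $d(x,y)=\ell_n(x^{-1}y)$ on $\Gamma_n$, and $d(\Gamma_n,\Gamma_m)\to\infty$ as $n+m\to\infty$ with $n\ne m$.
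\end{defn}

A map $f$ into Hilbert space is a \emph{coarse embedding} if
\[
\rho_-(d(x,y))\le\|f(x)-f(y)\|\le\rho_+(d(x,y))
\]
for some non-decreasing $\rho_\pm:[0,\infty)\to[0,\infty)$ tending to infinity. Equivalently, $d(x,y)$ and $\|f(x)-f(y)\|$ are bounded on the same sets of pairs.

For a subgroup $N\trianglelefteq\Gamma$ of finite index, we let $\Gamma$ act on $\ell^2(\Gamma/N)$ by $(g\xi)(x)=\xi(xg)$. Inversion identifies this with the action by left translations. The operator norm of $y\in\CC[\Gamma]$ in this representation is written $\|y\|_N$. If $M\subseteq N$, we regard $\ell^2(\Gamma/N)$ as the subrepresentation of $\ell^2(\Gamma/M)$ formed by the functions constant on $N$-cosets.

We use metric amenability only through the following criterion.

\begin{thm}[Willett {\cite[Lemma~2.7]{Wil15}}]\label{thm:willett}
The groupoid $G_\cN(\Gamma)$ is metrically amenable if and only if $\|y\|_{C^*_{\max}(\Gamma)}=\sup_{n\in\NN}\|y\|_{N_n}$ for all $y\in\CC[\Gamma]$.
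\end{thm}

Willett's supremum also includes the norm on $\ell^2(\Gamma)$. As noted in \cite{QSWZ26}, this changes nothing: a finitely supported vector and its image under $y$ are both copied isometrically into $\ell^2(\Gamma_n)$ for large $n$.

\section{Coarse embeddings and a-T-menability}\label{sec:A}

A real function $\varphi$ on a group is of \emph{negative type} if $\varphi(1)=0$, $\varphi(g^{-1})=\varphi(g)$, and $\sum_{i,j}t_it_j\varphi(g_i^{-1}g_j)\le0$ whenever the real numbers $t_i$ sum to zero. Equivalently, $\varphi(x^{-1}y)=\|f(x)-f(y)\|^2$ for some map $f$ into a real Hilbert space \cite[Appendix~C]{BHV08}. Such functions are non-negative. They are preserved by pull-back along homomorphisms and by convergent sums with positive coefficients.

A function $\psi$ on $G_\cN(\Gamma)$ is a family $(\psi_n)_{n\in\oNN}$ of functions on the fibres, and it is of negative type if each $\psi_n$ is. It is \emph{controlled} if it is bounded on compact sets, and \emph{proper} if each set $\{|\psi|\le R\}$ is relatively compact.

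\begin{defn}
The groupoid $G_\cN(\Gamma)$ is \emph{a-T-menable} if it carries a proper function of negative type that is continuous. It is \emph{weakly a-T-menable} if it carries one that is controlled.
\end{defn}

\begin{thm}[{\cite[Theorem~3.4]{QSWZ26}}]\label{thm:full}
For an approximating sequence $\cN$ of a countable group $\Gamma$, these conditions are equivalent:
\begin{enumerate}
\item $\square_\cN(\Gamma)$ embeds coarsely into Hilbert space;
\item $G_\cN(\Gamma)$ is a-T-menable;
\item $G_\cN(\Gamma)$ is weakly a-T-menable.
\end{enumerate}
\end{thm}

We first express the topology in terms of cosets; compare \cite[Section~3]{DG26}. A function $\psi$ is continuous exactly when $\psi_n(g)\to\psi_\infty(g)$ for each $g\in\Gamma$. The sets $\{(n,gN_n):n\in\oNN\}$, for $g\in\Gamma$, are compact and open and cover the groupoid. So a set is relatively compact exactly when finitely many of them cover it. Consequently, for $\psi\ge0$, being controlled and being proper mean respectively:
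\begin{itemize}
\item[(C)] $\sup_n\psi_n(g)<\infty$ for each $g\in\Gamma$;
\item[(P)] for each $R$ there is a finite $E\subseteq\Gamma$ such that, for all $n$ and $g$, $\psi_n(g)\le R$ implies $g\in EN_n$.
\end{itemize}
Call a sequence $(\varphi_n)_{n\in\NN}$ of functions of negative type on the finite groups $\Gamma_n$ \emph{admissible} if it satisfies (C) and (P) with $n$ ranging over $\NN$. The next lemma is Roe's averaging argument.

\begin{lem}\label{lem:roe}
The box space embeds coarsely into Hilbert space if and only if there is an admissible sequence.
\end{lem}

\begin{proof}
Given a coarse embedding $f$, let $\varphi_n(g)$ be the average of $\|f(xg)-f(x)\|^2$ over $x\in\Gamma_n$. Then $\varphi_n(g^{-1}h)$ is the average of $\|f(xg)-f(xh)\|^2$, so $\varphi_n$ is of negative type. Also $\rho_-(\ell_n(g))^2\le\varphi_n(g)\le\rho_+(\ell(g))^2$. This gives (C), and it gives (P) because balls in $\Gamma$ are finite.

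Given an admissible sequence, choose $f_n:\Gamma_n\to\ell^2$ with $\|f_n(x)-f_n(y)\|^2=\varphi_n(x^{-1}y)$, and put $f(x)=(f_n(x),n^2)\in\ell^2\oplus\RR$ for $x\in\Gamma_n$. For pairs lying in a common component, (C) and (P) say that $d(x,y)$ and $\|f(x)-f(y)\|$ are bounded on the same sets. For pairs lying in different components, each of the two is bounded precisely on the finite sets.
\end{proof}

The whole difficulty of Theorem~\ref{thm:full} lies in the following statement.

\begin{prop}\label{prop:series}
If there is an admissible sequence $(\varphi_n)$, then $G_\cN(\Gamma)$ is a-T-menable.
\end{prop}

\begin{proof}
Let $E_k$ be a finite set given by (P) for $R=4^k$. Since the $N_n$ decrease to $\{1\}$, we can choose $m_1<m_2<\cdots$ with
\begin{equation}\label{eq:sep}
N_{m_k}\cap E_k^{-1}E_{k+1}\subseteq\{1\}.
\end{equation}
Define
\[
\psi_n(g)=\sum_{k\ge1}2^{-k}\varphi_{\min(n,m_k)}(g)\qquad(n\in\oNN,\ g\in\Gamma).
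\]
Each term is of negative type on $\Gamma_n$. For fixed $g$, the series converges uniformly in $n$ by (C), and its $k$-th term is constant for $m_k\le n\le\infty$. So $\psi$ is continuous and of negative type.

For properness, let $j\in\NN$ and suppose that $\psi_n(g)\le2^j$. We show that $g\in E_jN_n$. The subgroups $L_k=N_{\min(n,m_k)}$ decrease and have intersection $N_n$. For $k\ge j$ we have $\varphi_{\min(n,m_k)}(g)\le2^{j+k}\le4^k$, so $g\in e_kL_k$ for some $e_k\in E_k$. It follows that $e_k^{-1}e_{k+1}\in L_k$. If $m_k\le n$, this forces $e_k=e_{k+1}$ by \eqref{eq:sep}. If $m_k>n$, then $L_k=N_n$. In both cases $e_kN_n=e_{k+1}N_n$. Hence $e_kL_k=e_jL_k$ for all $k\ge j$, and
\[
g\in\bigcap_{k\ge j}e_jL_k=e_jN_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Lemma~\ref{lem:roe} and Proposition~\ref{prop:series} give (1)$\Rightarrow$(2). Continuous functions are controlled, so (2)$\Rightarrow$(3). A function as in (3) restricts to an admissible sequence on the finite fibres, so Lemma~\ref{lem:roe} gives (3)$\Rightarrow$(1).
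\end{proof}

From now on, $F$ is the free group on $a$ and $b$. For $N\le F$, let $N^{(2)}$ be the subgroup generated by the squares of elements of $N$. Our a-T-menable examples come from the construction of Arzhantseva, Guentner and \v Spakula \cite{AGS12}, used in the same way in \cite[Proposition~3.10]{QSWZ26}. We include their wall-counting argument in the form we need.

\begin{prop}\label{prop:homology}
If $\cN$ is an approximating sequence of $F$, then so is $\cN^{(2)}=\{N_n^{(2)}\}$, and $G_{\cN^{(2)}}(F)$ is a-T-menable.
\end{prop}

\begin{proof}
The subgroup $N_n^{(2)}$ is characteristic in the finitely generated group $N_n$, and the quotient is a finite elementary abelian $2$-group. The first assertion follows.

Let $X_n$ be the Cayley graph of $F/N_n$, with an edge from $x$ to $xs$ for each vertex $x$ and each $s\in\{a,b\}$. Then $\pi_1(X_n)=N_n$ and $H_1(X_n;\ZZ/2)=N_n/N_n^{(2)}$. Let $c(g)$ be the set of edges crossed an odd number of times by the path from $1$ labelled by $g\in F$. It is empty exactly when the path is closed and null-homologous mod $2$, that is, when $g\in N_n^{(2)}$. Also $c(g)\mathbin{\triangle}c(h)=g\cdot c(g^{-1}h)$. Thus $c(g)=c(h)$ if and only if $gN_n^{(2)}=hN_n^{(2)}$. Moreover $\varphi_n(g)=|c(g)|$ is of negative type on $F/N_n^{(2)}$, because $\varphi_n(g^{-1}h)=\|1_{c(g)}-1_{c(h)}\|_2^2$. It is bounded by the word length of $g$, which gives (C).

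Fix $R$. For all but finitely many $n$, no non-trivial element of $N_n$ has length at most $R$, so $X_n$ has no cycle of length at most $R$. For such $n$, suppose that $\varphi_n(g)\le R$. Then $c(g)$ is a forest whose vertices of odd degree are $1$ and $gN_n$, or which has none if these coincide. So it is a simple path from $1$ to $gN_n$, possibly empty. Its label $w$ has length at most $R$ and satisfies $c(w)=c(g)$, whence $g\in wN_n^{(2)}$. Thus (P) holds, with $E$ the ball of radius $R$ together with coset representatives for the finitely many remaining $n$. Now apply Proposition~\ref{prop:series}.
\end{proof}

\section{Separating a-T-menability from metric amenability}\label{sec:B}

\subsection{Spectral gap and property \texorpdfstring{$(\tau)$}{(tau)}}
Consider the elements
\[
\mu=\tfrac18(4+a+a^{-1}+b+b^{-1}),\qquad
\Delta=1-\mu=\tfrac18\sum_{s\in\{a,b\}}(s-1)^*(s-1)
\]
of $\CC[F]$. Both have spectrum in $[0,1]$ in every unitary representation. The group $F$ has \emph{property $(\tau)$} with respect to $\cN$ if there is $\delta\in(0,1)$ such that $\Delta$ has no eigenvalue in $(0,\delta)$ on any $\ell^2(F/N_n)$.

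We embed $F$ in $\SL_2(\ZZ)$ as Sanov's free subgroup, of finite index, by
\[
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
For an odd prime $p$, let $F(p)$ be the kernel of reduction mod $p$ on $F$, so that $F/F(p)\cong\SL_2(\FF_p)$. These groups form an expander family by Selberg's theorem \cite{Sel65}; see \cite[Sections~4.3 and~4.4]{Lub94}. The statement we need, which is also a case of \cite[Theorem~1]{BG08}, is the following.

\begin{thm}[Selberg]\label{thm:selberg}
There is $\theta\in(0,1)$ such that, for every odd prime $p$, all eigenvalues of $\mu$ on the orthogonal complement of the constants in $\ell^2(F/F(p))$ are at most $\theta$.
\end{thm}

Fix such a $\theta$ and put $\kappa=1-\theta^{1/4}$. The point of the next lemma is that $\kappa$ does not depend on $V$.

\begin{lem}\label{lem:gap}
Let $V\trianglelefteq F$ have finite index. For all sufficiently large primes $p$, the subgroup $M=V\cap F(p)$ satisfies $V/M\cong\SL_2(\FF_p)$, and $\Delta\ge\kappa$ on $\ell^2(F/M)\ominus\ell^2(F/V)$.
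\end{lem}

\begin{proof}
Let $r=[F:V]$ and $p>\max(r,2)$. The elements $a^r,b^r\in V$ reduce to non-trivial upper and lower unipotent matrices, which generate $\SL_2(\FF_p)$. So $V/M\cong\SL_2(\FF_p)$, and $[F:M]=r[F:F(p)]$.

Let $\lambda$ be an eigenvalue of $\mu$ on $\ell^2(F/M)\ominus\ell^2(F/V)$. The group $V/M$ acts on the eigenspace by left translations, with no non-zero fixed vector. So the eigenspace has dimension at least $(p-1)/2$, by Frobenius's bound. (The conjugates of $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $\SL_2(\FF_p)$, so $u$ has an eigenvalue $\zeta\ne1$ with $\zeta^p=1$. As $u$ is conjugate to $u^{k^2}$ for $0<k<p$, every $\zeta^{k^2}$ is an eigenvalue too.)

Write $\Tr_N$ for the trace on $\ell^2(F/N)$. For $g\in F$ we have $\Tr_N(g)=[F:N]\,1_N(g)$, so $\Tr_M(g)\le r\Tr_{F(p)}(g)$. The powers $\mu^t$, $t\in\NN$, are positive operators and have non-negative coefficients. Therefore
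\[
\frac{p-1}2\,\lambda^t\le\Tr_M(\mu^t)\le r\Tr_{F(p)}(\mu^t)\le r(1+p^3\theta^t).
\]
Take $t=\lceil3\log p/\log(1/\theta)\rceil$, so that $p^3\theta^t\le1$. Then $\lambda\le(4r/(p-1))^{1/t}$. This bound tends to $\theta^{1/3}$ as $p\to\infty$, so it is eventually less than $\theta^{1/4}=1-\kappa$.
\end{proof}

\subsection{An obstruction to a-T-menability}
Let $U_1,U_2,\dots$ be any finite-index normal subgroups of $F$. Put $M_0=F$ and
\begin{equation}\label{eq:chain}
V_n=M_{n-1}\cap U_n,\qquad M_n=V_n\cap F(p_n),
\end{equation}
where the prime $p_n>n$ is large enough for Lemma~\ref{lem:gap} to apply to $V_n$. A matrix congruent to the identity modulo arbitrarily large primes is the identity, so $\{M_n\}$ is an approximating sequence.

\begin{thm}\label{thm:chain}
The HLS groupoid of the sequence \eqref{eq:chain} is not a-T-menable. If $U_n=F$ for all $n$, then $F$ has property $(\tau)$ with respect to this sequence.
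\end{thm}

\begin{proof}
If the groupoid is a-T-menable, there is an admissible sequence $(\varphi_n)$. Fix $n$, put $H=F/M_n$, and choose $f:H\to\RR^d$ with $\|f(x)-f(y)\|^2=\varphi_n(x^{-1}y)$. Regarding $f$ as a vector in $\ell^2(H)^d$, we have $\|gf-f\|^2=|H|\varphi_n(g)$ for $g\in F$. Let $f'$ be the component of $f$ orthogonal to $\ell^2(F/V_n)^d$. Every $g\in V_n$ fixes $f-f'$, so Lemma~\ref{lem:gap} gives
\[
|H|\varphi_n(g)=\|gf'-f'\|^2\le4\|f'\|^2\le\frac4\kappa\langle\Delta f,f\rangle
=\frac{|H|}{2\kappa}\bigl(\varphi_n(a)+\varphi_n(b)\bigr).
\]
By (C), $\varphi_n$ is therefore bounded on $V_n$ independently of $n$. By (P), there is a finite set $E$ with $V_n\subseteq EM_n$ for all $n$. This is impossible, since $[V_n:M_n]=|\SL_2(\FF_{p_n})|\to\infty$.

If $U_n=F$ for all $n$, then $V_n=M_{n-1}$. The orthogonal complement of the constants in $\ell^2(F/M_n)$ is the sum of the spaces $\ell^2(F/M_k)\ominus\ell^2(F/M_{k-1})$ for $1\le k\le n$, and $\Delta\ge\kappa$ on each of them.
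\end{proof}

\subsection{An obstruction to metric amenability}
Willett observed that property $(\tau)$ for $F$ rules out metric amenability \cite[Remarks~2.9]{Wil15}. The obstruction survives the passage to homology covers.

\begin{thm}\label{thm:tau}
If $F$ has property $(\tau)$ with respect to an approximating sequence $\cN$, then neither $G_\cN(F)$ nor $G_{\cN^{(2)}}(F)$ is metrically amenable.
\end{thm}

\begin{proof}
As in \cite[Lemma~4.13]{QSWZ26}, define $T:\CC\to\CC$ by $T(re^{i\alpha})=re^{2i\alpha}$ for $r\ge0$. This map is even and preserves absolute values. It is $2$-Lipschitz, because
\[
|re^{i\alpha}-r'e^{i\alpha'}|^2=(r-r')^2+4rr'\sin^2\tfrac{\alpha-\alpha'}2
\]
and $|\sin2\beta|\le2|\sin\beta|$.

Let $\delta$ be given by property $(\tau)$. Choose $z\in\CC$ with $|z|=1$ and $\operatorname{Re}z^2=1-\delta$, and put
\[
y=\sum_{s\in\{a,b\}}(s-z)^*(s-z)\in\CC[F].
\]
Then $0\le y\le8$ in every unitary representation. The character $a,b\mapsto z$ annihilates $y$, so $\|8-y\|_{C^*_{\max}(F)}=8$.

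Let $\varepsilon$ be the least eigenvalue of $y$ on $\ell^2(F/N_n^{(2)})$. The left translations by elements of $N_n$ are commuting involutions of this space, and they commute with $y$. So there is a unit $\varepsilon$-eigenvector $\xi$ that each of them sends to $\pm\xi$. Then $\eta=T\circ\xi$ is a unit vector lying in the subspace $\ell^2(F/N_n)$. For $s\in\{a,b\}$,
\[
\|s^{-1}\eta-\bar z^2\eta\|=\|s\eta-z^2\eta\|=\|T\circ(s\xi)-T\circ(z\xi)\|\le2\|s\xi-z\xi\|\le2\sqrt\varepsilon.
\]
Since $\frac18(4-2z^2-2\bar z^2)=\frac\delta2$, adding these four estimates gives $\|\Delta\eta-\frac\delta2\eta\|\le\sqrt\varepsilon$. But the spectrum of $\Delta$ on $\ell^2(F/N_n)$ is at distance at least $\delta/2$ from $\delta/2$. Hence $\varepsilon\ge\delta^2/4$, and
\[
\|8-y\|_{N_n}\le\|8-y\|_{N_n^{(2)}}\le8-\delta^2/4\qquad\text{for all }n.
\]
Both assertions now follow from Theorem~\ref{thm:willett}.
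\end{proof}

\section{Conclusion}\label{sec:end}

As in \cite[Lemma~2.8]{Wil15}, metric amenability is supplied by the following result.

\begin{thm}[Lubotzky--Shalom {\cite[Theorem~2.2]{LS04}}]\label{thm:LS}
The representations of $F$ with finite image are dense in its unitary dual. Equivalently, $\|y\|_{C^*_{\max}(F)}=\sup_N\|y\|_N$ for all $y\in\CC[F]$, where $N$ ranges over the finite-index normal subgroups.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply the construction \eqref{eq:chain} twice. Taking $U_n=F$ for all $n$ gives a sequence $\cC$. Taking for $U_1,U_2,\dots$ a list of all finite-index normal subgroups of $F$ gives a sequence $\cM$.

The groupoids of $\cC$ and $\cM$ are not a-T-menable by Theorem~\ref{thm:chain}, while those of $\cC^{(2)}$ and $\cM^{(2)}$ are a-T-menable by Proposition~\ref{prop:homology}. As $F$ has property $(\tau)$ with respect to $\cC$, Theorem~\ref{thm:tau} shows that the groupoids of $\cC$ and $\cC^{(2)}$ are not metrically amenable. Finally, $M_n^{(2)}\subseteq M_n\subseteq U_n$ gives $\|y\|_{M_n^{(2)}}\ge\|y\|_{M_n}\ge\|y\|_{U_n}$ for all $y\in\CC[F]$. So the groupoids of $\cM$ and $\cM^{(2)}$ are metrically amenable, by Theorems~\ref{thm:LS} and~\ref{thm:willett}. Table~\ref{tab} records the outcome.
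\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{l|cc}
 & metrically amenable & not metrically amenable\\
\hline
a-T-menable & $G_{\cM^{(2)}}(F)$ & $G_{\cC^{(2)}}(F)$\\
not a-T-menable & $G_{\cM}(F)$ & $G_{\cC}(F)$
\end{tabular}
\medskip
\caption{The choice of the subgroups $U_n$ selects the column, and passing to homology covers selects the row.}
\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{AW81} C.~A. Akemann and M.~E. Walter, \emph{Unbounded negative definite functions}, Canad. J. Math. \textbf{33} (1981), 862--871.

\bibitem{AGS12} G. Arzhantseva, E. Guentner and J. \v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem{AT15} G. Arzhantseva and R. Tessera, \emph{Relative expanders}, Geom. Funct. Anal. \textbf{25} (2015), 317--341.

\bibitem{BHV08} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

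\bibitem{BG08} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\FF_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.

\bibitem{DG26} J. DeGaetani and M. Ghandehari, \emph{Fourier algebras of HLS groupoids: lifts, amenability, and spectrum}, arXiv:2611.21572.

\bibitem{DK18} T. Delabie and A. Khukhro, \emph{Box spaces of the free group that neither contain expanders nor embed into a Hilbert space}, Adv. Math. \textbf{336} (2018), 70--96.

\bibitem{HLS02} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{Lub94} A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem{LS04} A. Lubotzky and Y. Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, in: Discrete geometric analysis, Contemp. Math. 347, Amer. Math. Soc., 2004, 173--189.

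\bibitem{QSWZ26} Y. Qiao, H. Song, Y. Wang and J. Zhang, \emph{A-T-menability and metric amenability for HLS groupoids}, arXiv:2610.39479.

\bibitem{Roe03} J. Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem{SX91} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem{Sel65} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 1--15.

\bibitem{Tu99} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\bibitem{Wil15} R. Willett, \emph{A non-amenable groupoid whose maximal and reduced $C^*$-algebras are the same}, M\"unster J. Math. \textbf{8} (2015), 241--252.

\end{thebibliography}

\end{document}
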